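# THE FIELDS OVER WHICH THE CORESTRICTION PRINCIPLE HOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the fields of characteristic 0 over which the Corestriction Principle in non-abelian Galois cohomology holds. For images it holds exactly when period equals index over all finite extensions. In particular, the Norm Principle holds for every reductive group over such a field. For kernels it fails over every number field with a real place, and we find the exact conditions under which it holds.

**Plan.**

Introduction.
1. Corestriction Principle for images : degree one.
2. Corestriction Principle for images : the Norm Principle.
3. Corestriction Principle for kernels : number fields.
4. Corestriction Principle for kernels : arbitrary fields.

## Introduction.

Throughout, $k$ is a field of characteristic 0 and $G$ is a connected reductive $k$-group. As in [T1], unipotent radicals play no role.

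Let $T$ be a $k$-group of multiplicative type and let $p=0$ or $1$. A homomorphism $G\to T$, or a central extension of $G$ by $T$, gives a *standard map of degree $p$*,

$$\alpha:\mathrm H^p(k,G)\to \mathrm H^p(k,T)\quad\text{or}\quad \alpha:\mathrm H^p(k,G)\to \mathrm H^{p+1}(k,T).$$

The *Corestriction Principle for images* holds over $k$ if $Cores_{k'/k}(\mathrm{Im}\,\alpha_{k'})\subset \mathrm{Im}\,\alpha_k$ for all such $\alpha$ and all finite field extensions $k'/k$. Its degree 0 part is the *Norm Principle*.

For a torus $T\subset G$ put

$$\mathrm{Ker}(F)=\mathrm{Ker}_{G,T}(F)=\mathrm{Ker}\,(\mathrm H^1(F,T)\to \mathrm H^1(F,G)).$$

The *Corestriction Principle for kernels* holds over $k$ if always $Cores_{k'/k}(\mathrm{Ker}(k'))\subset\mathrm{Ker}(k)$.

The main theorem of Thǎńg [T1, Theorem 1.13] asserts both principles for local and global fields. We consider the following

**Question.** *Over which fields do these principles hold?*

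*Earlier results.* 1) Thǎńg later studied a weak form of the principle, and versions over arithmetic rings [T2], [T3]. An example of Rosset and Tate shows that the principle for images fails in degree 1 over some fields (see [T1, Introduction]).

2) In degree 1 the principle for images follows from the surjectivity of Borovoi's abelianization map. This surjectivity holds over local and global fields [B], and over fields of cohomological dimension $\le2$ with period equal to index [CGP], [GA].

3) Over any field, the Norm Principle holds for $R$-trivial elements (Gille [G1], Merkurjev [M]). It holds for groups without factors $\mathrm D_n$ $(n\ge4)$, $\mathrm E_6$, $\mathrm E_7$ (Barquero and Merkurjev [BM]). For groups of type $\mathrm D_n$ coming from quadratic forms it was proved by Scavia [Sc], following [Bh] and [BCM].

To state the answer, consider the following conditions. A finite extension of $k$ may be $k$ itself, a field is *real* if it has an ordering, and $i=\sqrt{-1}$.

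(P) *Over every finite extension of $k$, the index of a central simple algebra equals its period.*

(O) *No finite extension of $k$ has more than one ordering.*

(D) $\mathrm{cd}_2\,k(i)\le2$ *and* $\mathrm{cd}_3\,k(i)\le2$.

(E) *For every non-real finite extension $F$ of $k$, the split group $\mathrm E_8$ has $\mathrm H^1(F,\mathrm E_8)=1$.*

**Main Theorem.** *Let $k$ be any field of characteristic 0.*

1) *The Corestriction Principle for images holds over $k$ if and only if* (P) *holds.*

2) *The principles for images and kernels both hold for all groups without factors $\mathrm E_8$ if and only if* (P), (O), (D) *hold.*

3) *They both hold for all groups if and only if* (P), (O), (D), (E) *hold.*

Part 1) extends [T1, Theorem 1.1] to the largest possible class of fields. This class contains real fields, and fields of cohomological dimension 3 such as $\mathbf Q_p((t))$. The main work is the Norm Principle in types $\mathrm D_n$, $\mathrm E_6$, $\mathrm E_7$, including triality.

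Part 2) shows that the assertion on kernels in [T1, Theorems 1.3 and 1.13] is false for number fields with a real place. Section 3 gives the correct statement for these fields.

*Notation.* We write $\tilde G$ and $\bar G$ for the simply connected and adjoint groups attached to $G$, and $Z$ for the center of $\tilde G$. We use the maps

$$ab^p:\mathrm H^p(k,G)\to \mathrm H^p_{ab}(k,G)=\mathbb H^p(k,Z\to Z(G))$$

of [B]. Every standard map is $ab^p$ followed by a homomorphism which commutes with corestriction (cf. [T1, 2.1]).

We freely use the norm residue isomorphism theorem and the basic properties of the Rost invariant [GMS]. We also use Serre's theorem [Se] that $\mathrm{cd}_p$ of a non-real field is unchanged by finite extensions.

# 1 Corestriction Principle for images : degree one.

**1.1. Theorem.** *The Corestriction Principle for images holds over $k$ in degree 1 if and only if* (P) *holds. For the necessity it is enough to assume the principle for groups of type* A.

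We need two lemmas. The first is used again in Section 4.

**1.2. Lemma.** *Let $k_1/k$ be finite. Let $S(\cdot)$ be the image of a standard map over $k_1$, or a kernel $\mathrm{Ker}_{G,T}$ over $k_1$. Assume the corresponding principle over $k$ for its Weil restriction.*

a) *For every finite $k_2/k_1$ we have $Cores_{k_2/k_1}S(k_2)\subset S(k_1)$.*

b) *If $k_1$ contains a Galois extension $k_0\ne k$ of $k$, then $S(k_1)$ is closed under addition.*

*Proof.* By Shapiro's lemma, the principle for $k'/k$ says that $\sum_F Cores_{F/k_1}S(F)\subset S(k_1)$, where $F$ runs over the field factors of $k'\otimes_kk_1$. Each $S(F)$ contains 0. For a) take $k'=k_2$, so that $k_2$ is one of the factors. For b) take $k'=k_0$, so that the factors are $[k_0:k]\ge2$ copies of $k_1$. ∎

The next lemma is of the kind proved by Kneser and Douai for arithmetic fields, and in [CGP, Theorem 2.1] in dimension 2. We need it without a hypothesis on the dimension.

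**1.3. Lemma.** *Assume* (P). *Then $\partial:\mathrm H^1(k,\bar G)\to\mathrm H^2(k,Z)$ and $ab^1_G$ are surjective for every $G$.*

*Proof.* The surjectivity of $\partial$ implies that of $ab^1_G$. Indeed, let $\rho:\tilde G\to G$ be the natural map. A class in $\mathrm H^1_{ab}$ is given by a 2-cocycle $t$ in $Z$ and a 1-cochain $u$ in $Z(G)$ with $du=\rho(t)^{-1}$. Write $t=d\tilde g$, where $\tilde g$ lifts a cocycle of $\bar G$. Then $\rho(\tilde g)u$ is a cocycle of $G$ with the given abelianization.

We prove the surjectivity of $\partial$ by induction on the dimension, over all finite extensions of $k$ at once. We may take $G$ simply connected and absolutely almost simple. Inner twisting translates the image of $\partial$, so we may also take $G$ quasi-split. Let $t\in\mathrm H^2(k,Z)$.

For $G=\mathrm{SL}_n$ the assertion is (P). Let $G=\mathrm{SU}_n$, relative to a quadratic extension $K/k$, with $n$ odd. Then $t$ is determined by $t_K\in\mathrm{Br}(K)$, which has trivial corestriction. By (P) it is the class of an algebra of degree $n$. This algebra has a unitary involution [KMRT, 3.1], so $t\in\mathrm{Im}\,\partial$.

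In the other cases we find a proper connected reductive subgroup $H\supset Z$ such that $H'=[H,H]$ is simply connected and $t$ dies in $\mathrm H^2(k,H/H')$. This suffices, because

$$\mathrm H^1_{ab}(k,H/Z)\to\mathrm H^2(k,Z)\to\mathrm H^2(k,H/H')$$

is exact and $ab^1_{H/Z}$ is surjective by induction.

If $G$ is not of type A, the highest short root is a fundamental weight $\varpi$, fixed by the diagram automorphisms. Let $H$ be the Levi subgroup obtained by removing the corresponding vertex. The character group of $H/H'$ is generated by $\varpi$. Since $\varpi$ is a root, $Z\to H/H'$ is trivial.

Finally let $G=\mathrm{SU}(h)$, with $h$ hyperbolic of rank $2m\ge4$ over $K/k$. Let $\bar t\in\mathrm H^2(k,\mu_2)$ be the image of $t$ under the $m$-th power map. By (P), some quadratic étale algebra $k_2$ splits $\bar t$. Let $k_1=k[x]/(x^2-e)$ be the algebra whose quadratic character is the product of those of $K$ and $k_2$.

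The transfer to $K$ of the rank $m$ hermitian form $h_1=\langle x,\dots,x\rangle$ over $K\otimes k_1$ is hyperbolic, so it is $h$. Put $H=G\cap\mathrm R_{k_1/k}\mathrm U(h_1)$. Then $H'=\mathrm R_{k_1/k}\mathrm{SU}(h_1)$, and $H/H'$ is the norm one torus of $k_2$. Hence $\mathrm H^2(k,H/H')$ embeds in $\mathrm{Br}(k_2)$, where $t$ has image $\bar t_{k_2}=0$. ∎

*Proof of Theorem 1.1.* Assume (P). By Lemma 1.3 the image of a standard map of degree 1 is the image of $\mathrm H^1_{ab}(k,G)$. The principle follows.

Conversely, assume the principle. Fix a prime $p$, and let $S(F)\subset{}_p\mathrm{Br}(F)$ be the set of classes of index dividing $p$. For an algebra $A$ of degree $p$, the standard map $\mathrm H^1(F,\mathrm{PGL}_1(A))\to\mathrm{Br}(F)$ has image $S(F)-[A]$.

Let $F\neq k$ be a finite Galois extension containing $\mu_p$. By Lemma 1.2, $S(F)$ is closed under addition. It contains the symbols, so $S(F)={}_p\mathrm{Br}(F)$. The principle for the groups $\mathrm{PGL}_1(A)$ now gives

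$$S(k)+Cores_{F/k}({}_p\mathrm{Br}(F))\subset S(k).\tag{1}$$

If $\mu_p\not\subset k$, take $F=k(\mu_p)$. Its degree is prime to $p$, so $S(k)={}_p\mathrm{Br}(k)$.

If $\mu_p\subset k$, take the fields $F=k(\sqrt[p]{b})\ne k$. We have $Cores(a,\sqrt[p]b)=(a,(-1)^{p-1}b)$. By (1), $S(k)$ is stable under translation by every symbol, except possibly $(-1,-1)$ when $p=2$. In that case $S(k)$ contains both $0$ and $(-1,-1)$. So again $S(k)={}_p\mathrm{Br}(k)$.

By Lemma 1.2 a), the same holds over every finite extension. If a class has period $n$ and $p\mid n$, an extension of degree $p$ therefore reduces its period to a divisor of $n/p$. Induction on $n$ gives (P). ∎

# 2 Corestriction Principle for images : the Norm Principle.

**2.1. Theorem.** *If* (P) *holds, then the Norm Principle holds for every connected reductive $k$-group.*

We assume (P) throughout this section. The method extends to dimension 3, and to real fields, the one which Gille [G2] used in dimension 2. For $p=2$ the first lemma goes back to Elman and Lam [EL].

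**2.2. Lemma.** *Let $F/k$ be finite.*

a) *If $F$ is non-real, then $\mathrm{cd}_pF\le3$ for $p=2,3$.*

b) *Every clopen subset of the space $X_F$ of orderings of $F$ has the form $\{w<0\}$ with $w\in F^*$.*

*Proof.* a) It suffices to show that all symbols $(a,b,c,d)$ vanish modulo $p$ over finite extensions of $k(\mu_{12})$.

For $p=2$, the Albert form $\langle a,b,ab,c,d,cd\rangle$ is isotropic by (P). It is a subform of the Pfister form $\langle\!\langle a,b,c,d\rangle\!\rangle$, which is therefore hyperbolic.

For $p=3$, condition (P) and Wedderburn's theorem give $(a,b)+(c,d)=(x,y)$. Squaring in the cohomology ring yields $2(a,b,c,d)=0$.

b) The sets $\{w<0\}$ generate the Boolean algebra of clopen sets and are stable under complement. By (P) and Albert's theorem we can write $(a,b)=(c,x)$ and $(-1,-1)=(c,y)$. Then $c$ is totally negative, so $\{a<0\}\cap\{b<0\}=\{x<0\}$. ∎

Until the proof of Theorem 2.1, let $G$ be simply connected and absolutely almost simple of type $\mathrm D_n$ $(n\ge4)$, $\mathrm E_6$ or $\mathrm E_7$. Let $t\in\mathrm H^2(k,Z)$ be its Tits class. Consider the group

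$$\Delta(F)=\mathrm{Im}\,(\delta:\bar G(F)\to\mathrm H^1(F,Z))=\mathrm{Ker}\,(\mathrm H^1(F,Z)\to\mathrm H^1(F,G)).$$

Let $\Lambda$ be the Galois module of coweights modulo coroots, so that $Z=\Lambda\otimes\mu_{12}$. If $\lambda\in\Lambda$ is defined over $F$ and $w\in F^*$, the Kummer class of $w$ gives an element $\lambda(w)\in\mathrm H^1(F,Z)$.

The root system is simply laced, so $\Lambda$ is also the character group of $Z$. Thus $\lambda$ has a Tits algebra $A_\lambda$. There is also a cup product $\mathrm H^1(F,Z)\times\mathrm H^2(F,Z)\to\mathrm H^3(F,\mathbf Q/\mathbf Z(2))$, with $\lambda(w)\cup t=\pm(w)\cup[A_\lambda]$. Up to sign, $z\cup t$ is the Rost invariant of the image of $z$ in $\mathrm H^1(F,G)$; see [GM], which completes work of Merkurjev–Parimala–Tignol and Garibaldi–Quéguiner-Mathieu. Hence

$$z\in\Delta(F)\ \Longrightarrow\ z\cup t=0.\tag{2}$$

We define two subgroups of $\mathrm H^1(k,Z)$, and similarly over finite extensions of $k$. Each is generated by elements $Cores_{F/k}\lambda(w)$, with $F/k$ finite and $w\in F^*$.

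* For $N(k)$, we require that $\lambda$ be the class of an $F$-cocharacter $\nu$ of $\bar G$.
* For $M(k)$, we require that $\lambda$ be *good* over $F$. This means that $A_\lambda$ is split over $F$ and, in type $\mathrm D_n$ with $n\ge5$, that $\lambda$ is $0$ or the vector class $\lambda_v$.

The good classes over $F$ form a group, and $M(k)\cup t=0$. For a cocharacter $\nu$ of class $\lambda$ we have $\lambda(w)=\delta(\nu(w))$, and $\nu(w)$ is $R$-trivial. So the Norm Principle for $R$-trivial elements [G1, Théorème A] gives

$$N(k)\subset\Delta(k).\tag{3}$$

**2.3. Lemma.** *If $F/k$ is finite and non-real, and $\lambda$ is good over $F$, then $\lambda(w)\in N(F)$ for all $w\in F^*$.*

*Proof.* We may assume $\lambda\ne0$.

*Type* D. After relabelling the diagram in type $\mathrm D_4$, we have $\lambda=\lambda_v$ and $G_F=\mathrm{Spin}(q)$. The class $\lambda$ comes from a cocharacter over any field where $q$ is isotropic.

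Let $q_0\subset q$ have dimension 5. Choose $e$ so that $q_0\perp\langle e\rangle$ has trivial discriminant. This form is isotropic by (P). Hence $q_0=c\langle\!\langle a,b\rangle\!\rangle\perp\langle-e\rangle$ is a neighbor of a 3-fold Pfister form $\pi$. If $\pi$ is isotropic we are done.

Otherwise $\pi$ is the norm form of an octonion division algebra. Since $\mathrm{cd}_2F\le3$, it represents $w$. So $w$ is a norm from a quadratic subfield, and $q$ is isotropic over this subfield.

*Types* $\mathrm E_6$, $\mathrm E_7$. Let $p$ be the order of $Z$. The group $G_F$ is of inner type and $t_F=0$. So it is the twist of the split simply connected group by a cocycle in that group. Let $r$ be the Rost invariant of this cocycle. For these split groups the Rost invariant has trivial kernel [Ga1], so every extension killing $r$ splits $G$. It remains to see that norms from finite extensions killing $r$ generate $F^*/F^{*p}$.

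Extensions of degree prime to $p$ are harmless. So we may assume that $\mu_p\subset F$ and that $r$ has order $p^m>1$. Then $p^{m-1}r$ is a sum of symbols modulo $p$.

For a symbol $\beta$, the kernel of $w\mapsto(w)\cup\beta$ on $F^*/F^{*p}$ is generated by norms from finite splitting fields of $\beta$ [WZ, Theorem 0.1]. Here this kernel is the whole group, by Lemma 2.2. We pass to these splitting fields and repeat, first killing the symbols one at a time and then inducting on $m$. ∎

For an ordering $P$ of $k$, let $k_P$ be the real closure.

**2.4. Lemma.** *If $z\in M(k)$ and $z_{k_P}\in\Delta(k_P)$ for all $P\in X_k$, then $z\in N(k)$.*

*Proof.* We compute modulo $N(k)$. Let $\lambda$ be good over $F$. A totally positive $w\in F^*$ is a norm from the non-real field $F(\sqrt{-w})$. So by Lemma 2.3 the class of $Cores_{F/k}\lambda(w)$, for arbitrary $w$, depends only on $U=\{w<0\}$. Denote it by $s_F(\lambda,U)$.

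By Lemma 2.2 b) this is defined for all clopen $U\subset X_F$. It is additive in $\lambda$ and for disjoint unions. If $F'/F$ is finite and a clopen set $U'\subset X_{F'}$ maps bijectively onto $U$, then taking norms gives

$$s_{F'}(\lambda,U')=s_F(\lambda,U).\tag{4}$$

Write $z=\sum_js_{F_j}(\lambda_j,U_j)$. For a clopen set $V\subset X_k$, let $z_V$ be the same sum with each $U_j$ replaced by its part above $V$. By compactness, it suffices to show that each $P$ has a neighborhood all of whose clopen subsets $V$ satisfy $z_V=0$.

Choose a finite extension $F\subset k_P$ which contains the images of all $k$-embeddings $\iota:F_j\to k_P$, and such that $F(i)$ splits $G$. Put $\lambda=\sum\iota\lambda_j$, the sum being over the pairs $(j,\iota)$ for which the ordering induced by $\iota$ lies in $U_j$. The double coset formula gives $z_{k_P}=\lambda(-1)$.

Restriction of orderings in a finite extension is a finite covering map. So for $V$ near $P$, formula (4) gives $z_V=s_F(\lambda,V')$. Here $V'$ is the part above $V$ of the sheet of $X_F$ through the ordering induced by $k_P$.

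Over a real closed field, $\bar G(k_P)$ is generated by the image of $G(k_P)$ and the points of a maximal split torus. Over $\mathbf R$ this follows from [BT, 14.4], and the general case follows by Tarski's principle. The hypothesis therefore gives $\lambda(-1)=\lambda'(-1)$, where $\lambda'$ is the class of a $k_P$-cocharacter. Enlarging $F$, we may assume that this cocharacter is defined over $F$.

Let $\sigma$ generate $Gal(k_P(i)/k_P)$. The map $\lambda\mapsto\lambda(-1)$ identifies $\hat{\mathrm H}^0(\langle\sigma\rangle,\Lambda)$ with $\mathrm H^1(k_P,Z)$. Thus $\lambda=\lambda'+\mu+\sigma\mu$ for some $\mu\in\Lambda$. Since $F(i)$ splits $G$, for every $w\in F^*$ we get

$$\lambda(w)=\lambda'(w)+Cores_{F(i)/F}\,\mu(w)\in N(F).$$

Hence $z_V=0$. ∎

**2.5. Lemma.** *Let $K$ be a quadratic étale $k$-algebra, $C$ a quaternion algebra over $K$, and $x\in K^*$. If $Cores_{K/k}((x)\cup[C])=0$, then $x\in k^*\,Nrd(C^*)$.*

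*Proof.* Let $n_C$ be the norm form and let $s:K\to k$ be a linear form with kernel $k$. The Arason invariant commutes with transfer [A]. So the 16-dimensional form $s_*(n_C)\perp-s_*(xn_C)$ lies in $I^4k$. It is isotropic because $s(n_C(1))=0$. By the Arason–Pfister theorem it is hyperbolic.

Thus $s_*(xn_C)\simeq s_*(n_C)$ is isotropic, and $x\,n_C(y)\in k$ for some $y\ne0$. If this element is non-zero we are done. Otherwise $C$ is split over a factor of $K$, and the assertion is clear. ∎

**2.6. Proposition.** *In types $\mathrm D_4$, $\mathrm E_6$, $\mathrm E_7$ we have*

$$\Delta(k)=N(k)=\{z\in\mathrm H^1(k,Z):\ z\cup t=0,\ \ z_{k_P}\in\Delta(k_P)\text{ for all }P\}.$$

*Proof.* By (2) and (3), we must show that an element $z$ of the last set lies in $N(k)$. By restriction and corestriction, we may pass to an extension of degree prime to the order of $Z$. So we may assume that $G$ is not trialitarian and not of outer type $\mathrm E_6$. By Lemma 2.4 it suffices to show that $z\in M(k)$.

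We use the theorem of Merkurjev and Suslin [MS, 12.2]: if $A$ has squarefree index and $(w)\cup[A]=0$, then $w\in Nrd(A^*)$. Such a $w$ is a norm from a splitting field of $A$.

In types $\mathrm E_6$ and $\mathrm E_7$ we have $z=\lambda(w)$, with $\lambda$ a generator of $\Lambda$. By (P), $A_\lambda$ has index at most 3. Hence $z\in M(k)$.

In type $\mathrm D_4$, let $K$ be the discriminant algebra, $\lambda_+$ the half-spin class over $K$, and $C$ its Tits algebra. By (P) we may take $C$ to be a quaternion algebra. We have $Z=\mathrm R_{K/k}\mu_2$, so $z=Cores_{K/k}\lambda_+(x)$ for some $x\in K^*$, and $z\cup t=Cores_{K/k}((x)\cup[C])$.

Lemma 2.5 gives $x\in w\,Nrd(C^*)$ with $w\in k^*$. Hence $z\equiv\lambda_v(w)$ modulo $M(k)$, and $(w)\cup[A_{\lambda_v}]=0$. This algebra has index at most 2, so $\lambda_v(w)\in M(k)$. ∎

*Proof of Theorem 2.1.* For any reductive $G$, the image of $ab^0$ is the inverse image of the group $\Delta(k)$ of $\tilde G$ under $\mathrm H^0_{ab}(k,G)\to\mathrm H^1(k,Z)$ [B, §3]. So it suffices to prove $Cores_{k'/k}\Delta(k')\subset\Delta(k)$ for simply connected $G$. Since $\Delta$ is a group, Shapiro's lemma reduces us to absolutely almost simple $G$.

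Outside types $\mathrm D_n$ $(n\ge4)$, $\mathrm E_6$, $\mathrm E_7$, apply [BM, Theorem 1.1] to $(G\times Q)/Z\to Q/Z$, where $Q\supset Z$ is an induced torus.

In the remaining types let $z\in Cores_{k'/k}\Delta(k')$. By (2) and the projection formula, $z\cup t=0$. By the double coset formula, $z_{k_P}\in\Delta(k_P)$ for all $P$. Proposition 2.6 now settles $\mathrm D_4$, $\mathrm E_6$ and $\mathrm E_7$.

Let $G=\mathrm{Spin}(A,\tau)$ be of type $\mathrm D_n$ with $n\ge5$. As in [Bh], we reduce to a scalar obstruction. The map $\mathrm H^1(k,Z)\to\mathrm H^1(k,Z/\lambda_v(\mu_2))=k^*/k^{*2}$ sends $\delta(g)$ to the multiplier of the proper similitude $g$.

By Scharlau's norm principle, the norm of a multiplier is a multiplier (see [T1, Introduction, Example 2]). The same holds for multipliers of proper similitudes. Indeed, if $A$ is split, we may compose with a reflection. If it is not, a similitude with multiplier $m$ is proper exactly when $(\mathrm{disc}\,\tau,m)=0$ [KMRT, 13.38]. This equation holds for proper similitudes over $k'$ and is preserved by norms.

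Hence $z=\delta(g)+\lambda_v(w)$ with $g\in\bar G(k)$ and $w\in k^*$. Then $(w)\cup[A]=0$, and $A$ has index at most 2, so $\lambda_v(w)\in M(k)$. This element lies in $\Delta(k_P)$ for every $P$. By Lemma 2.4 and (3) it lies in $\Delta(k)$, and so does $z$. ∎

**2.7. Remark.** In types $\mathrm E_6$ and $\mathrm E_7$ we used only the conclusions of Lemma 2.2 and the bound 3 on the index of the Tits algebras. So the Norm Principle holds for such groups over every field with $\mathrm{cd}_2,\mathrm{cd}_3\le3$. An example is the function field of a curve over a totally imaginary number field.

# 3 Corestriction Principle for kernels : number fields.

We begin with a reduction valid over any field. If $T\subset T_1\subset G$ are tori, then $\mathrm{Ker}_{G,T}$ is the inverse image of $\mathrm{Ker}_{G,T_1}$. If $T$ is maximal, with inverse image $\tilde T\subset\tilde G$, then $G/T=\tilde G/\tilde T$. Therefore

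$$\mathrm{Ker}_{G,T}(F)\text{ is the image of }\mathrm{Ker}_{\tilde G,\tilde T}(F).\tag{5}$$

**3.1. Proposition.** *Suppose that some non-square $d\in k^*$ is positive at an ordering of $k$. Then the principle for kernels fails for $k(\sqrt d)/k$ and a group $\mathrm{SU}_3$. In particular it fails for $\mathbf Q(\sqrt2)/\mathbf Q$.*

*Proof.* Let $G=\mathrm{SU}(h)$, where $h=\langle1,1,-1\rangle$ over $k(i)/k$, and let $T$ be the diagonal torus. Then $\mathrm H^1(F,T)$ consists of the triples $(c_1,c_2,c_3)$ with product 1, taken modulo norms from $F\otimes k(i)$. Corestriction acts on each entry by the norm.

The determinant map of $\mathrm U(h)$ is surjective on rational points. So a triple lies in $\mathrm{Ker}(F)$ exactly when $\langle c_1,c_2,-c_3\rangle\simeq h$.

Over $k(\sqrt d)$, the triple $(\sqrt d,-\sqrt d,-1)$ gives $\langle\sqrt d,-\sqrt d,1\rangle\simeq h$. Its corestriction $(-d,-d,1)$ gives $\langle-d,-d,-1\rangle$, which is definite at the given ordering. ∎

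The proof of [T1, Theorem 1.3] passes to the completions. At a real place which splits in $k'$, however, corestriction is a sum of several classes, and the local kernel need not be closed under addition. This is the only obstruction.

**3.2. Theorem.** *Let $k$ be a number field and $T$ a maximal torus of $G$.*

a) *The principle for kernels holds for $(G,T)$ if and only if $\mathrm{Ker}(k_v)$ is a subgroup of $\mathrm H^1(k_v,T)$ for every real place $v$.*

b) *In all cases, $Cores_{k'/k}\mathrm{Ker}(k')$ lies in the subgroup generated by $\mathrm{Ker}(k)$.*

*Proof.* We use three facts.

* The Hasse principle holds for $\tilde G$ [PR, Theorem 6.6].
* The map $\mathrm H^1(k,\tilde T)\to\prod_{v\mid\infty}\mathrm H^1(k_v,\tilde T)$ is surjective [PR, Proposition 6.17].
* A class in $\mathrm H^1(k,G)$ is determined by its abelianization and its real localizations [B, Theorem 5.11].

Let $\eta=Cores(\xi)$ with $\xi\in\mathrm{Ker}(k')$. Then $\eta$ has trivial image in $\mathrm H^1_{ab}(k,G)$. At each real place, $\eta_v$ is a sum of elements of $\mathrm{Ker}(k_v)$. The third fact now gives the sufficiency in a).

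Conversely, let $a,b\in\mathrm{Ker}(k_v)$ with $a+b\notin\mathrm{Ker}(k_v)$. Lift them by (5), and choose a quadratic extension $k'$ in which $v$ splits. Take a class in $\mathrm H^1(k',\tilde T)$ which has these two lifts as components above $v$ and is trivial at the other real places. By the Hasse principle its image $\xi$ lies in $\mathrm{Ker}(k')$. But $Cores(\xi)_v=a+b$.

For b), we may assume $G=\tilde G$ by (5). By the first two facts, each element of $\mathrm{Ker}(k_v)$ comes from an element of $\mathrm{Ker}(k)$ which is trivial at the other real places. Subtracting such elements from $\eta$, we obtain a class which is trivial at all real places. This class lies in $\mathrm{Ker}(k)$. ∎

# 4 Corestriction Principle for kernels : arbitrary fields.

Call $G$ *small* if the absolutely almost simple factors of $\tilde G$ of types ${}^{3,6}\mathrm D_4$, $\mathrm E_6$, $\mathrm E_7$ have Tits algebras of index at most 3. Under (P) every group is small. We do not assume (P) in the next theorem.

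**4.1. Theorem.** *The Corestriction Principle for kernels holds over $k$ for all small groups without factors $\mathrm E_8$ if and only if* (O) *and* (D) *hold. It holds for all small groups if and only if* (O), (D) *and* (E) *hold.*

We use the following known cases of Serre's Conjecture II. See [G3] for the versions which involve only the indicated primes.

(S1) If $\mathrm{cd}_2F,\mathrm{cd}_3F\le2$, then $\mathrm H^1(F,G)=1$ for every small, simply connected, absolutely almost simple group $G$ not of type A or $\mathrm E_8$. In type A the same holds if $\mathrm{cd}\,F\le2$. See [BP], [BFT], [G2], [Ch].

(S2) Let the absolute Galois group of $F$ be a pro-$p$ group, and assume $\mathrm{cd}\,F\le2$ if $p\le5$. Then $\mathrm H^1(F,\mathrm E_8)=1$. For $p\le5$, apply along a tower the theorem that an $\mathrm E_8$-torsor split by a cyclic extension of degree $p$ is trivial [G2], [G3]. For $p\ge7$, use that a torsor is split by an extension whose degree involves only 2, 3 and 5 [Ti2].

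We need three lemmas. The first uses the elementary abelian subgroups of rank 3 familiar from the study of the Rost invariant (see [Ga2]).

**4.2. Lemma.** *Let $p=2,3,5$, and let $G$ be split of type $\mathrm G_2,\mathrm F_4,\mathrm E_8$ respectively. If the principle for kernels holds over $k$ for Weil restrictions of forms of $G$, then $\mathrm{cd}_p\,k(i)\le2$.*

*Proof.* Over $\bar{\mathbf Q}$, the group $G$ has a subgroup of maximal rank

$$H=(\mathrm{SL}_p\times\mathrm{SL}_p)/\langle(\zeta,\zeta^e)\rangle.$$

Here $\zeta$ is a primitive $p$-th root of 1, $p\nmid e$, and the first factor is generated by long root subgroups. Let $T\subset H$ be the diagonal torus.

Choose a diagonal matrix $U$ and a monomial matrix $V$ in $\mathrm{SL}_p$, with commutator $\zeta$ and $U^p=V^p=(-1)^{p-1}$. The elements

$$x=(\zeta,1),\qquad y=(U,U^e),\qquad w=(V,V)$$

of $H$ commute and have order $p$. Moreover $x,y\in T$, and $w$ normalizes $T$.

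In a simply connected group, two commuting semisimple elements lie in a torus. So there is a number field $k_0\supset\mu_{4p}$ over which all these data are defined, and over which each of the pairs $\{x,w\}$ and $\{y,w\}$ lies in a split torus of $G$.

We may assume that $k$ is not algebraically closed. Let $F$ be any finite extension of $k$ which contains $k_0$ and a fixed non-trivial Galois extension of $k$. Let $a,b,c\in F^*$, with Kummer characters $\chi_a,\chi_b,\chi_c$.

Twist $(G,T)$ by the cocycle $\eta=w^{\chi_a}$. Then $\xi_1=y^{\chi_b}$ and $\xi_2=x^{\chi_c}$ are cocycles of ${}_\eta T$. The cocycles $\eta$, $\xi_1\eta$, $\xi_2\eta$ take values in split tori, so they are trivial in $G$. Thus $\xi_1$ and $\xi_2$ lie in the kernel for $({}_\eta G,{}_\eta T)$. By Lemma 1.2 b), so does $\xi_1\xi_2$.

It follows that $\xi_2$ is trivial in $\mathrm H^1(F,{}_\theta G)$, where $\theta=\xi_1\eta$. The first factor of ${}_\theta H$ is $\mathrm{SL}_1(D)$ with $[D]=\pm(a,b)$, and $\xi_2$ comes from the class of $c$ in $F^*/Nrd(D^*)$. The inclusion of this factor has Rost multiplier 1. Hence $(a,b,c)=0$.

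So $\mathrm H^3(F,\mathbf Z/p)=0$ for all such $F$, which proves the lemma. ∎

**4.3. Lemma.** *If the principle for kernels holds over $k$ for all small groups, then* (E) *holds.*

*Proof.* Let $F/k$ be finite and non-real, and let $G$ be split of type $\mathrm E_8$. Every class in $\mathrm H^1(F,G)$ comes from a maximal torus $T\subset G$ [St, 11.1]. The group $\mathrm H^1(F,T)$ is torsion. So it suffices to show that $\eta$ and $\eta+\theta$ have the same image in $\mathrm H^1(F,G)$ whenever $\eta,\theta\in\mathrm H^1(F,T)$ and $\theta$ is $p$-primary.

By Lemma 4.2 and (S2), $G$ has trivial $\mathrm H^1$ over the fixed field of a $p$-Sylow subgroup of the Galois group of $F$. So the finitely many classes $\eta+j\theta$ become trivial in $G$ over a finite extension $F'$ of degree $m$ prime to $p$.

All multiples of $\theta_{F'}$ then lie in the kernel for $({}_\eta G,T)$. Choose $j$ with $jm\theta=\theta$. By Lemma 1.2 a), $\theta=Cores_{F'/F}(j\theta_{F'})$ lies in this kernel over $F$, as required. ∎

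The last lemma treats the real fields satisfying (O). Intersecting a parabolic subgroup with its conjugate is a classical device from the proof of the Hasse principle (see [PR, Chapter 6]).

**4.4. Lemma.** *Let $k$ be real and satisfy* (O). *Let $R$ be its real closure and put $K=k(i)$. Let $G$ be small, simply connected, absolutely almost simple and not of type* A, *with $\mathrm H^1(K,G)=1$. Then $\mathrm H^1(k,G)\to\mathrm H^1(R,G)$ has trivial kernel.*

*Proof.* A finite subextension of $R/k$ has exactly one $k$-embedding in $R$, so it has odd degree. Hence the absolute Galois group $\Gamma_K$ has odd order. Positive elements of $k$ are squares, so $k^*/N(K^*)=\{\pm1\}$.

Let $\sigma$ generate $Gal(K/k)$. A class $\gamma$ in the kernel is represented by some $u\in G(K)$ with $u\,\sigma(u)=1$.

*Step 1. Reduction to a torus.* The variety of minimal parabolic subgroups of $G_K$ has a rational Weil restriction. So some minimal parabolic subgroup $Q$ is opposite to $\sigma Q$. The same holds for the action of $\sigma$ twisted by $u$. Pairs of opposite minimal parabolic subgroups are conjugate under $G(K)$. After changing $u$ within its class, we may therefore assume that $u\in H(K)$, where $H=Q\cap\sigma Q$.

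Let $S$ be the maximal $K$-split central torus of $H$. It is defined over $k$, and $H/S$ is anisotropic over $K$. The image of $u$ in $H/S$ is semisimple and inverted by $\sigma$. Its centralizer is thus defined over $k$, so it lies in a maximal $k$-torus $T'$ of $H/S$.

Since $\Gamma_K$ has odd order and fixes no non-zero cocharacter of $T'$, we have $\mathrm H^0(K,T'[2])=\mathrm H^1(K,T'[2])=0$. So squaring is bijective on $T'(K)$, and $\mathrm H^1(K/k,T'(K))=0$. Therefore $\gamma$ comes from $\mathrm H^1(k,S)$.

*Step 2. The group $G_K$.* Since $\mathrm H^1(K,G)=1$, the group $G_K$ is determined among its inner forms by its Tits class. This class has odd order, and $K$ has no quadratic extension. By [Ti1], $G_K$ is therefore split, or quasi-split of type ${}^3\mathrm D_4$, or of index ${}^1\mathrm E_{6,2}^{16}$.

*Step 3. The split case.* Here $S$ is a maximal torus, and $\sigma$ acts on its roots as $-1$ times a diagram automorphism. The Chevalley involution, composed with that automorphism, defines along $\mathbf Q(i)/\mathbf Q$ a pair with the same action. The pair $(G,S)$ is a twist of it by a class in $\mathrm H^1$ of the adjoint torus.

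For a torus split by $K$, the group $\mathrm H^1$ is a product of copies of $k^*/N(K^*)=\{\pm1\}$, so its classes come from $\mathbf Q$. Thus $G$, $S$ and $\gamma$ descend to $\mathbf Q$. The descended class is trivial over $R$, hence over $\mathbf R$. By the Hasse principle it is trivial.

*Step 4. The other two cases.* The relative root system is $\mathrm G_2$, its long roots have multiplicity 1, and $\sigma$ acts on it as $-1$. The long root groups generate a $\sigma$-stable subgroup $\mathrm{SL}_3\supset S_K$, of Rost multiplier 1. It descends to a group $\mathrm{SU}(h)$ with $h$ of rank 3.

The set $\mathrm H^1(k,\mathrm{SU}(h))$ has two elements, distinguished by the signature. The non-trivial one has Rost invariant $(-1,-1,-1)$, which is non-zero over $R$. So $\gamma$ comes from the trivial element. ∎

*Proof of Theorem 4.1. Necessity.* If a finite extension of $k$ has two orderings, it contains an element which is positive at one and negative at the other. Proposition 3.1 and Lemma 1.2 a) then contradict the principle. This gives (O). Lemmas 4.2 and 4.3 give (D) and (E).

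*Sufficiency.* By (5) and Shapiro's lemma, we may take $G$ simply connected and absolutely almost simple over a finite extension $k_1$, with $T$ maximal. Let $L=k'\otimes_kk_1$, let $\xi\in\mathrm{Ker}(L)$, and let $\gamma\in\mathrm H^1(k_1,G)$ be the image of $Cores_{L/k_1}\xi$. We must show that $\gamma=1$.

If $k_1$ has a real closure $R$, then $L\otimes_{k_1}R=k'\otimes_kR$ has at most one real factor, by (O). Hence

$$\gamma_R=1.\tag{6}$$

Suppose that $G$ is not of type A. If $k_1$ is non-real, then $\gamma=1$ by (S1) or (E). If $k_1$ is real, the same results give $\mathrm H^1(k_1(i),G)=1$. Then $\gamma=1$ by (6) and Lemma 4.4.

Suppose that $G=\mathrm{SL}_1(A)$. The map $\mathrm H^1(k_1,T)\to\mathrm H^1(k_1,G)$ is $k_1^*/N(E^*)\to k_1^*/Nrd(A^*)$, for a maximal étale subalgebra $E\subset A$. Norms of reduced norms are reduced norms, so $\gamma=1$. This case needs no hypothesis on the field.

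Finally let $G$ be of outer type A. By the inner case, $\gamma$ is split by a quadratic extension. It is also split by the fixed field of a 2-Sylow subgroup. Indeed, this field is either $R$, where (6) applies, or has cohomological dimension at most 2, where (S1) applies. In type A, a torsor split by extensions of coprime degrees is trivial [Bh, Theorem 1.2]. ∎

*Proof of the Main Theorem.* Part 1) is Theorems 1.1 and 2.1. Under (P) every group is small, so parts 2) and 3) follow from these theorems and Theorem 4.1. ∎

**4.5. Corollary.** *Let $k$ be finitely generated over $\mathbf Q$. The principle for images holds over $k$ if and only if $k$ is a number field. Both principles hold if and only if $k$ is a totally imaginary number field.*

*Proof.* Number fields satisfy (P), (D) and (E). They satisfy (O) exactly when they are totally imaginary.

If $k$ has transcendence degree $r>0$, it has a valuation with value group $\mathbf Z^r$ whose residue field $\kappa$ is a number field. Choose units $a,b,c$ such that $\bar a$ is not a square and $(\bar b,\bar c)$ is not split by $\kappa(\sqrt{\bar a})$. Choose $\pi$ with value outside $2\mathbf Z^r$. Then $(b,c)+(a,\pi)$ has period 2 and index 4, so (P) fails. ∎

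**4.6. Remarks.** 1) Let $\kappa$ be a $p$-adic field or $\mathbf C((x))((y))$. Then $\kappa((t))$ has cohomological dimension 3 and satisfies (P). Indeed, a class $\alpha+(\chi,t)$ has index $\mathrm{ord}(\chi)\cdot\mathrm{ind}(\alpha_{\kappa(\chi)})$. This is the least common multiple of the orders of $\alpha$ and $\chi$, and finite extensions have the same form. Over these fields the principle holds for images and fails for kernels.

2) The full principle does not force dimension 2. The fixed field of the 7-Sylow subgroup of the Galois group of $\mathbf C((x))((y))((t))$ has dimension 3 and satisfies (P), (O), (D), (E).

3) Condition (E) is necessary by Lemma 4.3. Serre's Conjecture II predicts that, given (D), it is equivalent to $\mathrm{cd}_5\,k(i)\le2$. We do not prove this. Nor do we determine the fields over which the Norm Principle alone holds, or decide the principle for kernels for groups which are not small. These questions do not affect the Main Theorem.
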